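# Optimal thinning of coherent frames on amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\pi$ be a discrete series representation, of formal degree $d$, of a unimodular amenable group. We prove that for every $\rho>d$, every frame $\pi(\Lambda)g$ contains a subframe of upper Beurling density at most $\rho$. No growth condition on the group and no localization of $g$ is needed. This solves a problem of Caspers and van Velthoven in full. We also determine the sharp trade-off between the density of the subframe and the loss in the frame operator. Finally, we show that the necessary density condition holds for all windows if and only if the group has a compact conjugation-invariant unit neighbourhood.

## 1. Introduction

### 1.1. Setting

Let $G$ be a second countable, noncompact, unimodular amenable group with Haar measure $\mu$. Write $\partial_KF=FK\cap F^cK$. Fix a strong Følner sequence, that is, nonnull compact sets $K_n$ with $\mu(\partial_KK_n)=o(\mu(K_n))$ for every compact $K$. In particular, $\mu(K_nK)/\mu(K_n)\to1$ for every compact unit neighbourhood $K$. For a measure $\nu$ on $G$ put
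$$D^+(\nu)=\limsup_n\sup_{x\in G}\frac{\nu(xK_n)}{\mu(K_n)},\qquad D^-(\nu)=\liminf_n\inf_{x\in G}\frac{\nu(xK_n)}{\mu(K_n)}.$$
The Beurling densities of a countable set are those of its counting measure.

Let $\pi$ be a projective unitary representation of $G$ on a separable Hilbert space $\mathcal H\neq0$. Write $f_x=\pi(x)f$ and $f\otimes f=\langle\cdot,f\rangle f$. We assume that there is $h\in\mathcal H$ with
$$\int_G|\langle f,h_y\rangle|^2\,d\mu(y)=\|f\|^2\qquad(f\in\mathcal H),\tag{1}$$
and we set $d=\|h\|^2$. This holds for every discrete series representation, with $d$ the formal degree $d_\pi$. It also holds for modulations on $L^2(\Omega)$ with $0<|\Omega|<\infty$, where $d=|\Omega|$.

For $g\in\mathcal H$ and countable $\Lambda\subseteq G$, let $S_\Lambda=\sum_{\lambda\in\Lambda}g_\lambda\otimes g_\lambda$. The system $\pi(\Lambda)g$ is a frame with bounds $0<A\le B$ if $A\le S_\Lambda\le B$.

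Fix a compact symmetric unit neighbourhood $Q$. As in [CV], $\mathcal B^p_\pi$ is the set of $g$ for which $x\mapsto\sup_{q\in Q}|\langle g,g_{xq}\rangle|$ lies in $L^p(G)$. The group $G$ is an *IN group* if it has a compact conjugation-invariant unit neighbourhood. Some secondary statements use the following hypothesis.

> **(L)** Either $G$ is an IN group, or $\pi$ is a discrete series representation and $g\in\mathcal B^2_\pi$.

### 1.2. Previous results

Caspers and van Velthoven [CV, Theorem 1.1], extending [BCHL], proved the following. If $\pi$ is irreducible and integrable, $g\in\mathcal B^1_\pi$, and $\pi(\Lambda)g$ is a frame with $D^-(\Lambda)>d_\pi$, then some set of positive lower density can be removed leaving a frame. They left open whether the density of the remaining set can be made arbitrarily close to $d_\pi$. For localized Gabor frames this had been proved by Balan, Casazza and Landau [BCL].

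The strongest result on this problem known to me is due to Bownik and van Velthoven [BV1]. They obtain subframes near the critical density under two restrictions:

* the underlying metric measure space is doubling at large scales and has weak annular decay;
* an identity between frame measure and Beurling density holds.

This covers all Gabor frames, exponential frames, and localized coherent frames on Lie groups of polynomial growth. Under the same restrictions they construct Riesz sequences near the critical density [BV2]. Both proofs iterate a selector form of Weaver's conjecture.

The first restriction excludes groups of exponential growth. The second can fail without localization: Beltiţă and van Velthoven [BeV] constructed frames with $D^-(\Lambda)=0$ on solvable Lie groups of exponential growth.

### 1.3. New results

We remove both restrictions and find the optimal constant. For $a,p\in(0,1)$ let
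$$\kappa(a,p)=\Big(\sqrt{p(1-a)}-\sqrt{a(1-p)}\Big)^2 .$$

**Theorem 1.** *Let $\pi(\Lambda)g$ be any frame, with bounds $A,B$. Let $d<\rho<D$, where $D\ge D^+(\Lambda)$. For every $0<\theta<\kappa(d/D,\rho/D)$ there is $\Gamma\subseteq\Lambda$ with*
$$D^+(\Gamma)\le\rho\qquad\text{and}\qquad S_\Gamma\ge\theta S_\Lambda .$$
*In particular, for $0<\varepsilon\le1$ there is $\Gamma\subseteq\Lambda$ with $D^+(\Gamma)\le(1+\varepsilon)d$ such that $\pi(\Gamma)g$ is a frame with lower bound*
$$\big(\sqrt{1+\varepsilon}-1\big)^2\,\frac AB\,\|g\|^2 .$$

**Corollary 2.** *Let $\pi(\Lambda)g$ be any frame. Call $R\subseteq\Lambda$ removable if $\pi(\Lambda\setminus R)g$ is a frame. Then, for either sign,*
$$\sup\{D^\pm(R):R\text{ removable}\}\ \ge\ D^\pm(\Lambda)-d,$$
*with equality under* (L).

So the main theorem of [CV] holds without integrability or localization. Under its original hypotheses, the supremum of the removable lower densities is exactly $D^-(\Lambda)-d_\pi$.

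One cannot take $\rho=d$ in Theorem 1, by the Balian–Low theorem [AFK, EV]. The constant $\kappa$ cannot be increased either, even within the class considered in [CV].

**Theorem 3.** *Let $0<d<\rho<D$ and $\theta>\kappa(d/D,\rho/D)$. There are a group $G$ as above, a discrete series representation of formal degree $d$, and a frame $\pi(\Lambda)g$ with $g\in\mathcal B^1_\pi$ and $D^+(\Lambda)\le D$, such that no $\Gamma\subseteq\Lambda$ satisfies both $D^+(\Gamma)\le\rho$ and $S_\Gamma\ge\theta S_\Lambda$.*

As $\rho\downarrow d$, the optimal constant is thus asymptotic to $(\rho-d)^2/(4d(D-d))$. The same function governs Riesz subsequences.

**Theorem 4.** *Let $\pi(\Lambda)g$ be a frame with bounds $A,B$, and assume* (L). *Let $0<\rho<d<D$, where $D\ge D^+(\Lambda)$. For every $0<\theta<\kappa(d/D,\rho/D)$ there is $R\subseteq\Lambda$ with $D^-(R)\ge\rho$ such that $\pi(R)g$ is a Riesz sequence with bounds $\theta A$ and $B$.*

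The last result determines exactly when localization can be dropped from the necessary density condition.

**Theorem 5.** *The inequality $D^-(\Lambda)\ge d$ holds for all frames $\pi(\Lambda)g$ if and only if $G$ is an IN group. If $G$ is not an IN group, there are frames $\pi(\Lambda)g$ with $D^+(\Lambda)=0$ and both bounds arbitrarily close to $1$.*

The "if" part is known for discrete series; see [BeV, §1]. The converse extends the theorem of [BeV] to all non-IN groups, which include all nonabelian simply connected nilpotent Lie groups. It also replaces $D^-$ by $D^+$.

### 1.4. Method and credit

Theorem 1 rests on two ingredients. The first is a selection theorem (Theorem 6). It controls the number of selected points in every block of an arbitrary partition, at a cost of two extra points per block. No iteration or Følner tiling is then needed. The second is that one half of the frame measure identity of [CV] holds for every window (Lemma 11).

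The selection theorem uses the interlacing and barrier method of Marcus, Spielman and Srivastava [MSS], in the version for principal submatrices from [R, LR]. For a single finite block the constant $\kappa$ goes back to [R]. The additional step here is Lemma 9, which takes all derivatives belonging to one block at once.

Restricted invertibility with prescribed block cardinalities is also the subject of a recent preprint of Chen and Liu [CL], which works with mixed characteristic polynomials. I have not compared Theorem 6 with their bounds, and I claim no priority for the idea of a block version. The claims of novelty concern the statements in §1.3.

## 2. A selection theorem

For an operator $P$ on $\ell^2(I)$ and $R\subseteq I$, let $P_R$ be its compression to $\ell^2(R)$.

**Theorem 6.** *Let a countable set $I$ be partitioned into finite sets $I_k$, and let $0\le P\le1$ on $\ell^2(I)$. Put $n_k=\#I_k$ and $t_k=\sum_{i\in I_k}P_{ii}$. Let $\alpha>0$ and $0<\beta<1$. Then there is $J\subseteq I$ such that*
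$$\#(J\cap I_k)\le(1+\alpha)t_k+\beta(n_k-t_k)+2\quad\text{for all }k,\qquad P_{I\setminus J}\le1-\frac{\alpha\beta}{1+\alpha-\beta}.$$

A nonzero real polynomial is *real stable* if it does not vanish when all variables have positive imaginary part. In one variable this means real-rooted. We use two standard facts; see [MSS, §3] and [LR, §2].

* **(S1)** For a Hermitian matrix $P$, the polynomial $\det(\operatorname{diag}(y)-P)$ is real stable. The following operations preserve real stability unless the result is zero: identifying variables, giving a variable a real value, and applying $\sum c_i\partial_i$ with all $c_i\ge0$.
* **(S2)** Let $F_1,\dots,F_l$ be univariate polynomials of the same positive degree, with positive leading coefficients. If all their convex combinations are real-rooted, then the largest root of some $F_i$ is at most the largest root of $\sum_iF_i$.

A point $z\in\mathbb R^r$ is *above the roots* of $q$ if $q>0$ on $z+[0,\infty)^r$. Write $\Phi^i_q=\partial_iq/q$.

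**Lemma 7.** *Let $q$ be real stable and let $z$ be above its roots. Fix $i,j$, and let $\xi_l<0$ be the roots of $f(t)=q(z+te_j)$. Then*
$$\Phi^i_q(z+te_j)=c+\sum_l\frac{a_l}{t-\xi_l}\qquad\text{with }c\in\mathbb R,\ a_l\ge0.\tag{2}$$
*On $z+[0,\infty)^r$, the function $\Phi^i_q$ is nonnegative and nonincreasing in each variable. Moreover, $\deg f=\deg_{z_j}q$.*

*Proof.* If $y$ is above the roots, then $t\mapsto q(y+te_i)$ has only negative roots. Hence $\Phi^i_q(y)\ge0$.

When all variables lie in the upper half-plane, factoring $q$ in the $i$-th variable shows that $\operatorname{Im}\Phi_q^i\le0$. By continuity, the real rational function $t\mapsto\Phi_q^i(z+te_j)$ has nonpositive imaginary part for $\operatorname{Im}t>0$. By the Nevanlinna representation, it equals the right side of (2) minus $bt$ for some $b\ge0$. Nonnegativity as $t\to+\infty$ forces $b=0$. Applying (2) at every point above the roots gives monotonicity.

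Suppose $\Phi_q^j(y)=0$ for some $y\in z+[0,\infty)^r$. Then $\Phi^j_q$ vanishes on $y+[0,\infty)^r$, so $\partial_jq\equiv0$. Thus $z$ is above the roots of $\partial_jq$ whenever $\partial_jq\not\equiv0$. Iterating gives $\partial_j^nq(z)>0$ for $n=\deg_{z_j}q$. ∎

The next lemma is the usual one-variable barrier estimate.

**Lemma 8.** *Let $f$ be real-rooted, with positive leading coefficient and only negative roots. Suppose $f'(0)\le\varphi f(0)$, where $\varphi>0$. Then for $0\le m\le\deg f$,*
$$f^{(m)}>0\quad\text{and}\quad f^{(m+1)}\le\varphi f^{(m)}\qquad\text{on }[-m/\varphi,\infty).$$

*Proof.* The logarithmic derivative of a real-rooted polynomial is nonincreasing to the right of its roots. This gives the case $m=0$. By induction and translation it suffices to treat $m=1$, and we may assume $\deg f\ge2$.

Put $\delta=1/\varphi$. The roots satisfy $\sum_l1/|\xi_l|\le\varphi$. So all roots of $f$, and hence of $f'$, are smaller than $-\delta$. Put $b_l=1/(|\xi_l|-\delta)$, $s_1=\sum b_l$ and $s_2=\sum b_l^2$. Since $b_l/(1+\delta b_l)=1/|\xi_l|$, Cauchy–Schwarz gives
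$$s_1^2\le\sum_l\frac{b_l}{1+\delta b_l}\ \sum_lb_l(1+\delta b_l)\le\varphi s_1+s_2 .$$
Therefore $(f''/f')(-\delta)=(s_1^2-s_2)/s_1\le\varphi$. Monotonicity finishes the proof. ∎

**Lemma 9.** *Let $q$ be real stable, let $z$ be above its roots, and suppose $\Phi^j_q(z)\le\varphi$ with $\varphi>0$. Let $1\le m\le\deg_{z_j}q$ and $0\le\delta\le(m-1)/\varphi$. Then $z-\delta e_j$ is above the roots of $\tilde q=\partial_j^mq$, and*
$$\Phi^i_{\tilde q}(z-\delta e_j)\le\Phi^i_q(z)\qquad(i\ne j).$$

*Proof.* Let $f(t)=q(z+te_j)$. By Lemmas 7 and 8, $\tilde q(z-\delta e_j)=f^{(m)}(-\delta)>0$. By monotonicity of $\Phi^j_q$, the same argument applies at every point of $z+[0,\infty)^r$. This proves the first assertion.

Put $v(t)=\partial_iq(z+te_j)$ and $f_l(t)=f(t)/(t-\xi_l)$. By (2),
$$v=cf+\sum_la_lf_l .$$
Each $f_l$ has degree at least $m-1$ and satisfies the hypotheses of Lemma 8. So at the point $-\delta$ we have $f_l^{(m-1)}>0$ and $\delta f_l^{(m)}\le(m-1)f_l^{(m-1)}$. At the same point, Leibniz's rule gives
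$$f^{(m)}=(|\xi_l|-\delta)f_l^{(m)}+mf_l^{(m-1)}\ \ge\ |\xi_l|\,f_l^{(m)} .$$
Consequently
$$\Phi^i_{\tilde q}(z-\delta e_j)=\frac{v^{(m)}(-\delta)}{f^{(m)}(-\delta)}\le c+\sum_l\frac{a_l}{|\xi_l|}=\Phi_q^i(z).\qquad∎$$

*Proof of Theorem 6.* First let $I$ be finite, with blocks $I_1,\dots,I_r$. Put
$$\omega_k=(1+\alpha)t_k+\beta(n_k-t_k),\qquad m_k=\lceil\omega_k\rceil+1\le\omega_k+2 .$$
Blocks with $n_k\le m_k$ can be placed entirely in $J$ and deleted from $P$. So we may assume $m_k<n_k$ for all $k$.

*Step 1: a root bound.* Set
$$s=\frac{\beta}{1+\alpha-\beta},\qquad\theta=\alpha s,\qquad\delta=s+\theta=(1+\alpha)s=\beta(1+s).$$
Let $\chi(y)=\det(\operatorname{diag}(y)-P)$. Let $q(z_1,\dots,z_r)$ be obtained from $\chi$ by setting $y_i=z_k$ for $i\in I_k$. Then $q$ is real stable and contains the monomial $\prod_k z_k^{n_k}$. The point $(1+s)\mathbf 1$ is above its roots, where $\mathbf 1=(1,\dots,1)$.

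By convexity, $(1+s-x)^{-1}\le x/s+(1-x)/(1+s)$ on $[0,1]$. Hence
$$\Phi^k_q((1+s)\mathbf 1)=\sum_{i\in I_k}\big((1+s-P)^{-1}\big)_{ii}\le\varphi_k:=\frac{t_k}{s}+\frac{n_k-t_k}{1+s}.$$
We have $\delta\varphi_k=\omega_k\le m_k-1$. So Lemma 9 applies successively for $k=1,\dots,r$, and each step preserves the bounds $\varphi_i$ for the later indices $i$. It follows that $(1-\theta)\mathbf 1$ is above the roots of $\prod_k\partial_k^{m_k}q$.

*Step 2: choosing the set.* Let $L_k=\sum_{i\in I_k}\partial/\partial y_i$ and $\partial^J=\prod_{i\in J}\partial/\partial y_i$. For $J$ with $\#(J\cap I_k)\le m_k$ for all $k$, define
$$F_J(x)=\Big(\partial^J\prod_kL_k^{\,m_k-\#(J\cap I_k)}\chi\Big)(x\mathbf 1).$$
Call $J$ *full* if $\#(J\cap I_k)=m_k$ for all $k$. Since $\chi$ is multiaffine, $F_J$ is a positive multiple of the sum of $\det(x-P_{I\setminus J'})$ over all full $J'\supseteq J$. So all $F_J$ have the same positive degree and positive leading coefficients. They are real-rooted by (S1). By Step 1, the roots of $F_\emptyset$ are less than $1-\theta$.

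If $\#(J\cap I_k)<m_k$, then $F_J=\sum_{i\in I_k\setminus J}F_{J\cup\{i\}}$. A convex combination of these summands arises by replacing one factor $L_k$ with $\sum c_i\,\partial/\partial y_i$, where $c_i\ge0$. It is therefore real-rooted by (S1). By (S2), we can enlarge $J$ by one point without increasing the largest root of $F_J$. Starting from $\emptyset$, we reach a full set $J$ with $P_{I\setminus J}\le1-\theta$.

*Step 3: infinite $I$.* Apply the finite case to the compression of $P$ to $I_1\cup\dots\cup I_r$, obtaining sets $J_r$. Along a subsequence, $J_r\cap I_k$ is eventually constant for each $k$. The limit set $J$ satisfies the cardinality bounds. The operator inequality holds on finitely supported vectors, hence on $\ell^2(I\setminus J)$. ∎

**Lemma 10.** *For $0<a<p<1$ there are $\alpha>0$ and $0<\beta<1$ with*
$$(1+\alpha)a+\beta(1-a)=p,\qquad\frac{\alpha\beta}{1+\alpha-\beta}=\kappa(a,p).$$

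*Proof.* Write $a=\sin^2u$ and $p=\sin^2v$ with $0<u<v<\pi/2$, and let $w=v-u$. Then $\kappa(a,p)=\sin^2w$. Take
$$\alpha=\frac{\sin w\cos v}{\sin u},\qquad\beta=\frac{\sin w\sin v}{\cos u}.$$
The addition formulas give
$$1+\alpha=\frac{\cos w\sin v}{\sin u},\qquad1-\beta=\frac{\cos w\cos v}{\cos u}.$$
Hence $(1+\alpha)a+\beta(1-a)=\sin v\,\sin(u+w)=p$. Also $\alpha\beta=(1+\alpha)(1-\beta)\tan^2w$. Since $\alpha\beta+(1+\alpha)(1-\beta)=1+\alpha-\beta$, the second identity follows. ∎

## 3. Density estimates

Let $\pi(\Lambda)g$ be a frame with bounds $A,B$, and write $S=S_\Lambda$. The vectors $u_\lambda=S^{-1/2}g_\lambda$ form a Parseval frame, so $\|u_\lambda\|\le1$. Define
$$\nu=\sum_{\lambda\in\Lambda}\|u_\lambda\|^2\delta_\lambda,\qquad T_E=\int_Eh_y\otimes h_y\,d\mu(y),\qquad\tau(K)=\int_{G\setminus K}|\langle g,h_y\rangle|^2d\mu(y).$$
By (1), $0\le T_E\le1$ and $\operatorname{tr}T_E=d\,\mu(E)$. Also by (1), $\tau(K)$ is arbitrarily small for large compact $K$. Left invariance of $\mu$ gives
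$$\langle(1-T_E)g_\lambda,g_\lambda\rangle\le\tau(K)\qquad\text{whenever }\lambda K\subseteq E.\tag{3}$$

**Lemma 11.** *For every $\delta>0$ there is a compact unit neighbourhood $K$ such that every finite $Y\subseteq\Lambda$ satisfies*
$$\#Y\le\Big(\frac{Bd}{\|g\|^2}+\delta\Big)\mu(YK),\qquad\nu(Y)\le(d+\delta)\,\mu(YK).$$

*Proof.* Let $\eta>0$ be small, choose $K$ with $\tau(K)\le\eta^2$, and put $T=T_{YK}$. By (3) and the upper frame bound,
$$(\|g\|^2-\eta^2)\,\#Y\le\sum_{\lambda\in Y}\langle Tg_\lambda,g_\lambda\rangle\le Bd\,\mu(YK).$$

Let $\Pi$ be the spectral projection of $T$ for $[1-\eta,1]$. Its rank is at most $d\,\mu(YK)/(1-\eta)$. Since $1-\Pi\le\eta^{-1}(1-T)$, inequality (3) gives $\|(1-\Pi)g_\lambda\|^2\le\eta$ for $\lambda\in Y$.

Let $\Pi'$ be the orthogonal projection onto $S^{-1/2}\Pi\mathcal H$. It has the same rank as $\Pi$, and for $\lambda\in Y$,
$$\|(1-\Pi')u_\lambda\|^2\le\|S^{-1/2}(1-\Pi)g_\lambda\|^2\le\eta/A .$$
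The Parseval property gives $\sum_{\lambda\in\Lambda}\|\Pi'u_\lambda\|^2=\operatorname{rank}\Pi'$. Therefore
$$\nu(Y)\le\frac{d\,\mu(YK)}{1-\eta}+\frac\eta A\,\#Y .$$
Both claims follow when $\eta$ is small enough. ∎

Let $M$ be a compact unit neighbourhood. Since $(\partial_MK_n)K\subseteq\partial_{MK}K_n$, Lemma 11 gives, uniformly in $x\in G$,
$$\#(\Lambda\cap x\,\partial_MK_n)=o(\mu(K_n)).\tag{4}$$
It also gives $D^+(\Lambda)\le Bd/\|g\|^2$. Finally, $K_nM\subseteq K_n\cup\partial_MK_n$, so Lemma 11 and (4) give, uniformly in $x$,
$$\nu(xK_nM)\le(d+o(1))\mu(K_n),\qquad\#(\Lambda\cap xK_nM)\le(D^+(\Lambda)+o(1))\mu(K_n).\tag{5}$$

The next lemma is not needed for Theorem 1. Its proof follows that of [CV, Theorem 3.2].

**Lemma 12.** *Under* (L), $D^-(\Lambda)\ge D^-(\nu)\ge d$.

*Proof.* The first inequality holds because $\|u_\lambda\|\le1$. For the second, fix $\delta>0$ and write $F=xK_n$. We claim that there is a compact symmetric unit neighbourhood $K$ with $\tau(K)\le\delta$ such that, for all large $n$ and all $x$,
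$$\mathcal E:=\int_F\sum_{\lambda\notin FK}|\langle g_\lambda,h_y\rangle|^2d\mu(y)\le\delta\,\mu(F).\tag{6}$$
Note first that $\sup_y\#(\Lambda\cap yM)<\infty$ for every compact $M$, by Lemma 11.

Suppose $\pi$ is a discrete series representation and $g\in\mathcal B_\pi^2$. We may take $h$ to be a multiple of $g$. By [CV, Lemma 2.1], applied to $y^{-1}\Lambda$,
$$\sum_{\lambda\notin yK}|\langle g_\lambda,g_y\rangle|^2\le C\int_{K^cQ}\sup_{q\in Q}|\langle g,g_{vq}\rangle|^2\,d\mu(v),$$
with $C$ independent of $y$ and $K$. This gives (6) for large $K$.

Suppose instead that $V$ is a compact invariant unit neighbourhood. The sets $\lambda V$ have bounded overlap, so for every $v\in G$,
$$\#(\Lambda\cap Fv^{-1})\le C\mu(Fv^{-1}V)=C\mu(FV).$$
Substitute $y=\lambda v$ in $\mathcal E$. Only $v\notin K$ contribute, so $\mathcal E\le C\tau(K)\mu(FV)$. This again gives (6).

Now expand $\|h_y\|^2$ in the frame and integrate over $F$:
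$$d\,\mu(F)=\sum_{\lambda\in\Lambda}\langle T_Fg_\lambda,S^{-1}g_\lambda\rangle .$$
We split the sum into three parts.

* The terms with $\lambda\notin FK$ contribute at most $(\mathcal E\,d\,\mu(F)/A)^{1/2}$ in modulus. This follows from Cauchy–Schwarz, since $(S^{-1}g_\lambda)$ has Bessel bound $1/A$.
* The terms with $\lambda\in\partial_KF$ contribute $o(\mu(K_n))$, by (4).
* Every other $\lambda$ satisfies $\lambda K\subseteq F$. By (3), its term differs from $\|u_\lambda\|^2$ by at most $(\delta/A)^{1/2}$.

Hence $\nu(F)\ge(d-C'\sqrt\delta-o(1))\mu(K_n)$ uniformly in $x$, with $C'$ independent of $\delta$. ∎

## 4. Subframes and Riesz subsequences

Let $U$ be a compact symmetric unit neighbourhood. Since $G$ is noncompact, $\mu(U)$ can be made arbitrarily large. Choose a maximal family of disjoint translates $x_kU$. The sets $x_kU^2$ cover $G$, so we can partition $\Lambda$ into finite blocks $I_k\subseteq x_kU^2$.

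If $I_k$ meets a compact set $F$, then $x_k\in FU^2$. Therefore
$$\text{at most }\ \frac{\mu(FU^3)}{\mu(U)}\ \text{ blocks meet }F,\text{ and these blocks lie in }FU^4.\tag{7}$$
Let $P$ be the Gram matrix of $(u_\lambda)$. It is an orthogonal projection on $\ell^2(\Lambda)$, and $t_k=\nu(I_k)$.

*Proof of Theorem 1.* Choose $\rho'\in(d,\rho)$ with $\kappa(d/D,\rho'/D)\ge\theta$, and choose $U$ with $2/\mu(U)\le\rho-\rho'$. Take $\alpha,\beta$ from Lemma 10 for $(a,p)=(d/D,\rho'/D)$. Then
$$(1+\alpha-\beta)d+\beta D=\rho' .$$

Let $\Gamma$ be the set $J$ given by Theorem 6. We have
$$\Big\|\sum_{\lambda\in\Lambda\setminus\Gamma}u_\lambda\otimes u_\lambda\Big\|=\|P_{\Lambda\setminus\Gamma}\|\le1-\theta .$$
So $\sum_{\lambda\in\Gamma}u_\lambda\otimes u_\lambda\ge\theta$. Multiplying on both sides by $S^{1/2}$ gives $S_\Gamma\ge\theta S$.

Sum the cardinality bounds over the blocks meeting $F$. By (7),
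$$\#(\Gamma\cap F)\le(1+\alpha-\beta)\,\nu(FU^4)+\beta\,\#(\Lambda\cap FU^4)+\frac{2\mu(FU^3)}{\mu(U)} .$$
Taking $F=xK_n$ and using (5), we get $D^+(\Gamma)\le\rho'+2/\mu(U)\le\rho$.

For the last assertion, let $\rho=(1+\varepsilon)d$ and $D=Bd/\|g\|^2\ge D^+(\Lambda)$. If $D\le\rho$, take $\Gamma=\Lambda$; the claimed bound holds because $\|g\|^2\le B$. Otherwise, note that for $0<a<p<1$,
$$\sqrt{\kappa(a,p)}=\frac{p-a}{\sqrt{p(1-a)}+\sqrt{a(1-p)}}>\sqrt p-\sqrt a .$$
So we may take $\theta=(\sqrt\rho-\sqrt d)^2/D=(\sqrt{1+\varepsilon}-1)^2\|g\|^2/B$. ∎

*Proof of Corollary 2.* For every $\Gamma\subseteq\Lambda$,
$$D^\pm(\Lambda)-D^+(\Gamma)\le D^\pm(\Lambda\setminus\Gamma)\le D^\pm(\Lambda)-D^-(\Gamma).$$
The left inequality and Theorem 1 give the lower bound. Under (L), the right inequality and Lemma 12, applied to the frame $\pi(\Gamma)g$, give the upper bound. ∎

*Proof of Theorem 4.* Choose $\rho'\in(\rho,d)$ with $\kappa(d/D,\rho'/D)\ge\theta$, and choose $U$ with $2/\mu(U)\le\rho'-\rho$. Take $\alpha,\beta$ from Lemma 10 for $(a,p)=(1-d/D,\,1-\rho'/D)$. Then $\kappa(a,p)=\kappa(d/D,\rho'/D)$ and
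$$(1+\alpha-\beta)d-\alpha D=\rho' .$$

Apply Theorem 6 to $1-P$, and let $R=\Lambda\setminus J$. Then $P_R\ge\theta$, so
$$\Big\|\sum_{\lambda\in R}c_\lambda g_\lambda\Big\|^2\ge A\Big\|\sum_{\lambda\in R}c_\lambda u_\lambda\Big\|^2\ge\theta A\|c\|^2 .$$
The upper bound $B$ is inherited from the frame.

The cardinality bounds read $\#(R\cap I_k)\ge(1+\alpha-\beta)\nu(I_k)-\alpha\,\#I_k-2$. By (7),
$$\#(R\cap FU^4)\ge(1+\alpha-\beta)\,\nu(F)-\alpha\,\#(\Lambda\cap FU^4)-\frac{2\mu(FU^3)}{\mu(U)} .$$
Take $F=xK_n$. Then (4), (5) and Lemma 12 give $D^-(R)\ge\rho'-2/\mu(U)\ge\rho$. ∎

## 5. Sharpness: proof of Theorem 3

Put $a=d/D$ and $p=\rho/D$. For large $N$, let $n=\lfloor N/a\rfloor$ and $m=\lfloor\rho N/d\rfloor$. Then $N/n\to a$ and $m/n\to p$.

Let $W$ consist of the first $N$ rows of a Haar-distributed matrix in $\mathrm U(n)$. For $J\subseteq\{1,\dots,n\}$ with $\#J=m$, put $M_J=WE_JW^*$, where $E_J$ is the coordinate projection. The law of $M_J$ does not depend on $J$. We use two known results.

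* **Wachter's law** ([W]; see [C] for the unitary case). The expected empirical eigenvalue distribution of $M_J$ converges weakly to a probability measure on $[0,1]$ whose support has minimum $\kappa(a,p)$.
* **Concentration** [M, Theorem 5.17]. If $\Psi:\mathrm U(n)\to\mathbb R$ is $L$-Lipschitz for the Hilbert–Schmidt norm, then $\mathbb P(\Psi\le\mathbb E\Psi-t)\le\exp(-(n-2)t^2/(24L^2))$ for $t>0$.

*A finite frame.* Fix $\theta'$ with $\kappa(a,p)<\theta'<\theta$, and let $\Psi_J=N^{-1}\operatorname{tr}(\theta'-M_J)_+$. By Wachter's law, $\mathbb E\Psi_J$ has a positive limit. By the Hoffman–Wielandt inequality, $\Psi_J$ is $2N^{-1/2}$-Lipschitz. So $\mathbb P(\Psi_J=0)\le e^{-cN^2}$ for some $c>0$ and all large $N$. There are at most $2^n$ sets $J$. Hence, with probability tending to $1$, every $M_J$ has an eigenvalue below $\theta'$.

Realize $W$ as $(XX^*)^{-1/2}X$, where $X$ is an $N\times n$ standard complex Gaussian matrix with columns $x_i$. The event just described says that no $J$ of size $m$ satisfies $\sum_{i\in J}x_i\otimes x_i\ge\theta'XX^*$.

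By the exponential tail bounds for $\|x_i\|^2$, we also have $\max_i\|x_i\|^2/\min_i\|x_i\|^2\le\theta/\theta'$ with probability tending to $1$. Fix an outcome with both properties for which the unit vectors $v_i=x_i/\|x_i\|$ are distinct and span $\mathbb C^N$. Then
$$\sum_{i\in J}v_i\otimes v_i\ \not\ge\ \theta\sum_{i=1}^nv_i\otimes v_i\qquad\text{whenever }\#J\le m.\tag{8}$$

*A coherent frame.* Let $G=\mathrm U(N)\times\mathbb Z\times\mathbb T$ act on $\mathbb C^N\otimes\ell^2(\mathbb Z)$ by
$$\pi(V,k,\zeta)(v\otimes\delta_l)=\zeta^l\,Vv\otimes\delta_{l+k},$$
where $\otimes$ here denotes the Hilbert space tensor product. This is an irreducible projective representation. Give the compact factors mass one and $\mathbb Z$ counting measure, and let $\mu$ be $N/d$ times the product measure. The formal degree is then $d$.

The vector $g=e_1\otimes\delta_0$ has a compactly supported diagonal matrix coefficient, so $g\in\mathcal B^1_\pi$. Choose $V_i\in\mathrm U(N)$ with $V_ie_1=v_i$, and let
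$$\Lambda=\{(V_i,k,1):1\le i\le n,\ k\in\mathbb Z\}.$$
Then $\pi(\Lambda)g=(v_i\otimes\delta_k)_{i,k}$ is a frame, and $D^+(\Lambda)=nd/N\le D$.

Let $\Gamma\subseteq\Lambda$ satisfy $D^+(\Gamma)\le\rho$. Since $(m+1)d/N>\rho$, there is $k$ for which $J=\{i:(V_i,k,1)\in\Gamma\}$ has at most $m$ elements. By (8), the inequality $S_\Gamma\ge\theta S_\Lambda$ fails on $\mathbb C^N\otimes\delta_k$. ∎

## 6. Frames of density zero: proof of Theorem 5

The IN case is Lemma 12, so assume that $G$ is not an IN group. The window will be a sum of widely separated vectors with rapidly decreasing weights. Oussa [O] uses this device to construct near-Parseval orbit frames.

*Step 1: for all compact sets $C,L,Z\subseteq G$,*
$$\inf_{z\notin Z}\mu(C\cap zLz^{-1})=0.\tag{9}$$

Enlarge the sets so that $\mu(C)>0$ and $L\supseteq Z^{-1}CZ$. For $z\in Z$ the measure in (9) then equals $\mu(C)$. So it suffices to show that the infimum over all $z\in G$ is zero.

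Suppose it is positive. Conjugation acts unitarily on $L^2(G)$, by unimodularity. Let $f$ be the element of least norm in the closed convex hull of $\{1_{zLz^{-1}}:z\in G\}$. It is conjugation invariant. It is nonzero because $\langle f,1_C\rangle>0$.

The function $\psi(x)=\int f(y)f(x^{-1}y)\,d\mu(y)$ lies in $C_0(G)$, is conjugation invariant, and has $\psi(e)>0$. Thus $\{\psi\ge\psi(e)/2\}$ is a compact invariant unit neighbourhood, a contradiction.

*Step 2: construction of $\Lambda$.* By (1), the function $x\mapsto|\langle h,h_x\rangle|$ is dominated by a convolution of two $L^2$ functions. It therefore vanishes at infinity.

Fix $0<\eta<1/4$. Partition $G$ into relatively compact Borel sets $E_1,E_2,\dots$ of positive measure. Fix compact sets $G_j$ such that every compact set lies in $G_j$ for all large $j$.

We choose inductively integers $n_j$, compact symmetric unit neighbourhoods $L_j\supseteq G_j$, elements $z_j\in G$, and sets $Y_j\subseteq E_j$ with $\#Y_j=n_j$. Write
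$$c_j=\sqrt{\mu(E_j)/n_j},\qquad N_j=n_1+\dots+n_j,\qquad N_0=0,\qquad\Lambda_j=Y_jz_j .$$
We require:

1. $c_j\sqrt{d\,(N_{j-1}+2)}\le\eta2^{-j}$.
2. $\big\|c_j^2\sum_{y\in Y_j}h_y\otimes h_y-T_{E_j}\big\|\le\eta2^{-j}$.
3. $|\langle h,\pi(z_ixz_i^{-1})h\rangle|\le d\,2^{-j}/N_j$ for all $x\notin L_j$ and $i<j$.
4. $\lambda^{-1}\lambda'\notin L_j$ for all distinct $\lambda\in\Lambda_j$ and $\lambda'\in\Lambda_1\cup\dots\cup\Lambda_j$.

For $n_j$ independent uniform points of $E_j$, the expected squared Hilbert–Schmidt norm of the difference in condition 2 is at most $d^2\mu(E_j)^2/n_j$. Choose $n_j$ so large that condition 1 holds and condition 2 holds with probability greater than $1/2$. Then choose $L_j$ so large that condition 3 holds.

By (9), choose $z_j$ outside the compact set $\overline{E_j}^{\,-1}(\Lambda_1\cup\dots\cup\Lambda_{j-1})L_j$ such that
$$\mu\big(\overline{E_j}^{\,-1}\overline{E_j}\cap z_jL_jz_j^{-1}\big)<\frac{\mu(E_j)}{2n_j^2}.$$
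The first restriction on $z_j$ gives condition 4 when $\lambda'$ belongs to an earlier level. By the second, with probability greater than $1/2$, any two of the random points satisfy $z_j^{-1}y^{-1}y'z_j\notin L_j$. In that case they are also distinct. So some outcome satisfies all four conditions.

Let $\Lambda=\bigcup_j\Lambda_j$, and let $U$ be a compact symmetric unit neighbourhood. By condition 4, the sets $\lambda U$ are pairwise disjoint once finitely many $\lambda$ are discarded. Since $G$ is noncompact, $\mu(K_n)\to\infty$, and so $D^+(\Lambda)\le1/\mu(U)$. As $U$ is arbitrary, $D^+(\Lambda)=0$.

*Step 3: the window.* Let $g=\sum_ic_i\,\pi(z_i^{-1})h$, which converges by condition 1. For $\lambda=yz_j\in\Lambda_j$ there are scalars $\sigma_{\lambda,i}$ of modulus one such that
$$g_\lambda=\sigma_{\lambda,j}\,c_jh_y+\sum_{i\ne j}\sigma_{\lambda,i}\,c_i\,h_{\lambda z_i^{-1}}.\tag{10}$$
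By condition 2 and (1), the first terms in (10) form a frame with bounds $1-\eta$ and $1+\eta$.

Fix $i$, and consider the vectors $h_{\lambda z_i^{-1}}$ with $\lambda\in\Lambda\setminus\Lambda_i$. Those from levels $j<i$ number $N_{i-1}$, so they have Bessel bound $dN_{i-1}$.

For those from levels $j>i$, the Gram matrix has diagonal entries $d$. Group its off-diagonal entries by the larger level $j$ of their two indices. By conditions 3 and 4, the $j$-th group is a matrix of size at most $N_j$ with entries of modulus at most $d\,2^{-j}/N_j$. Its norm is thus at most $d\,2^{-j}$. So these vectors have Bessel bound $2d$.

The whole family $(h_{\lambda z_i^{-1}})_{\lambda\notin\Lambda_i}$ therefore has Bessel bound $d(N_{i-1}+2)$. By the triangle inequality and condition 1, the analysis operator of the second terms in (10) has norm at most
$$\sum_ic_i\sqrt{d\,(N_{i-1}+2)}\le\eta .$$
Hence $\pi(\Lambda)g$ is a frame with bounds $(\sqrt{1-\eta}-\eta)^2$ and $(\sqrt{1+\eta}+\eta)^2$. Both tend to $1$ as $\eta\to0$. ∎
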